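# A multiplier proof of the He–Klainerman horizon flux estimate on subextremal Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Klainerman bounded the horizon flux of scalar waves on Kerr, for all $|a|<m$, by means of a generalized Whiting transform. We prove their theorem, in a stronger form, from the $T$-energy, one further explicit energy current, and Plancherel's theorem. The positivity of the new current is checked by completing squares. The proof uses no Whiting transform, mode stability theorem, Carter separation, or property of trapped geodesics.

## 1. Introduction

### 1.1. Setting

Fix $|a|<m$. In Boyer–Lindquist coordinates put
$$\Delta=r^2-2mr+a^2=(r-r_+)(r-r_-),\qquad \rho=r^2+a^2,\qquad |q|^2=r^2+a^2\cos^2\theta,$$
$$T=\partial_t,\qquad Z=\partial_\phi,\qquad W=\rho T+aZ,\qquad D_\pm=\partial_r\pm W/\Delta .$$
The vector fields $e_3=-D_-$ and $e_4=\Delta|q|^{-2}D_+$ are future null, and $W$ is future causal. All three are smooth up to the future horizon $\mathcal H=\{r=r_+\}$. On $\mathcal H$ we have $W=\rho(r_+)T_+$, where $T_+=T+\omega_+Z$ and $\omega_+=a/\rho(r_+)$. The horizontal gradient $\nabla$ and its rescaling $A$ satisfy
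$$|Au|^2=|q|^2|\nabla u|^2=|\partial_\theta u|^2+|a\sin\theta\,Tu+Zu/\sin\theta|^2 .$$

We write $s$ for the time function $\widehat\tau$ of [HK]. It differs from $t$ by a function of $r$, is regular at $\mathcal H$, and has spacelike level sets $\Sigma_s$. For $r\ge5m$ it equals $t-r_*+m\log r$, where $r_*'=\rho/\Delta$. We use coordinates $(s,r,\theta,\phi_+)$, with $\phi_+$ the ingoing azimuthal angle, so that $T=\partial_s$.

Let $\mathcal D(s_0,s_1)=\{s_0\le s\le s_1,\ r\ge r_+\}$ and $\mathcal H(s_0,s_1)=\mathcal H\cap\mathcal D(s_0,s_1)$. Let $d\sigma$ be the round measure on $S^2$. *Unless another measure is shown*, integrals over spacetime regions, over $\Sigma_s$ and over $\mathcal H$ are taken with respect to $ds\,dr\,d\sigma$, $dr\,d\sigma$ and $ds\,d\sigma$ respectively. The metric volume is $dv_g=|q|^2ds\,dr\,d\sigma$.

The trapping region is $\{r\in I\}$. We use only that $I$ is a compact subinterval of $(r_+,\infty)$. With $\widehat R=\frac{\Delta}{2\rho}(D_++D_-)$, the basic norms of [HK] are
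$$B[u]=\int_{\mathcal D(0,\tau)}\Big(\frac{|\widehat Ru|^2}{r^2}+\frac{|u|^2}{r^4}+\mathbf 1_{r\notin I}\Big(\frac{|e_3u|^2+|e_4u|^2}{r^2}+\frac{|\nabla u|^2}{r}\Big)\Big)dv_g,$$
$$E[u](s)=\int_{\Sigma_s}\mathcal E[u],\qquad \mathcal E[u]=r^2\big(|e_4u|^2+r^{-1}|e_3u|^2+|\nabla u|^2+r^{-2}|u|^2\big).$$
The restriction of $E$ to $r\le R$ is denoted $E_{\le R}$.

A superscript $k$ on a norm means summation over $\mathfrak d^j\psi$ for $j\le k$. Here $\mathfrak d$ is the usual schematic notation for derivatives of the type $(re_4,r\nabla,e_3)$, which include $T$. The source norm is
$$\mathcal N_p^2[\psi,N]=\sum_{j\le2}\Big(\int_{\mathcal D(0,\tau)}r^{p+1}|\mathfrak d^jN|^2dv_g+\Big|\int_{\mathcal D(0,\tau)\cap\{r\in I\}}(T,Z)\mathfrak d^j\psi\;\mathfrak d^jN\,dv_g\Big|\Big).$$
The remaining norms of [HK] add nonnegative $r^p$-weighted terms and a trapping norm $P$. We need only that
$$E_p^2\ge E^2,\qquad BPE_p^2[\psi](0,\tau)\ge B^2[\psi]+E^2[\psi](\tau).$$
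Solutions are real and smooth up to $\mathcal H$.

### 1.2. Results

**Theorem 1** ([HK, Theorem 1.1]). *Let $p>0$ and $\epsilon>0$. There are $r_\epsilon$ and $C_\epsilon$ such that, for all $r_0\ge r_\epsilon$, all $\tau>0$ and all solutions of $\Box_g\psi=N$,*
$$\int_{\mathcal H(0,\tau)}|T_+T^2\psi|^2\le\epsilon\,BPE_p^2[\psi](0,\tau)+C_\epsilon\Big(\int_\tau^{\tau+1}E^2_{\le r_0}[\psi](s)\,ds+E_p^2[\psi](0)+\mathcal N_p^2[\psi,N]\Big).$$

We prove the following stronger statement.

**Theorem 2.** *For every $\epsilon>0$ there are $r_\epsilon$ and $C_\epsilon$ such that, for all $\tau>0$ and all solutions of $\Box_g\psi=N$ on $\mathcal D(0,\tau)$,*
$$\int_{\mathcal H(0,\tau)}|T_+T\psi|^2\le\epsilon\big(B^1[\psi]+E[T\psi](\tau)\big)+C_\epsilon\big(E_{\le r_\epsilon}[\psi](\tau)+\mathrm{Data}\big),$$
*where*
$$\mathrm{Data}=E[T\psi](0)+\int_{\mathcal D(0,\tau)}r\big(|N|^2+|TN|^2\big)dv_g+\Big|\int_{\mathcal D(0,\tau)\cap\{r\in I\}}T^2\psi\;TN\,dv_g\Big|.$$

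*Theorem 2 implies Theorem 1.* Apply it to $T\psi$, which solves $\Box_gT\psi=TN$. The fundamental theorem of calculus in $s$ gives
$$E_{\le r_0}[T\psi](\tau)\le2\int_\tau^{\tau+1}\big(E_{\le r_0}[T\psi]+E_{\le r_0}[T^2\psi]\big)ds.$$
Every other term is bounded directly by the corresponding term of Theorem 1. ∎

Theorem 2 needs one commutation with $T$ instead of two. It contains neither $P$ nor the $r^p$-weighted norms, and its final local energy has one derivative fewer than the flux. The source $N$, which is set to zero in the proof in [HK], is treated in full.

### 1.3. Earlier work and what is new

Whiting [W] excluded growing modes on Kerr by an integral transformation. Shlapentokh-Rothman [SR] extended this to the real axis and made it quantitative at bounded frequencies. His result is an input to the boundedness and decay theorem of Dafermos, Rodnianski and Shlapentokh-Rothman [DRS]. Petersen and Vasy [PV] recently simplified the proof of real mode stability, using the Fourier transform of dual modes.

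Theorem 1 replaces mode stability in the physical-space approach of [HK1]. To my knowledge, its only previous proof is the one in [HK]. That proof constructs a second metric, with two ends and changing signature, and establishes conformal energy estimates at both ends. It also uses a localized elliptic estimate, asymptotics of oscillatory integrals, $L^2$ bounds for the transform, and the separation of superradiant from trapped frequencies.

Our starting point is an idea of Hintz [Hi]. He proved mode stability on Kerr–de Sitter by joining two currents for the radial ODE at the radius where $\rho\omega-an$ vanishes. The form $f\,((r^2-b^2)D+r)$ of our multiplier, and the outer weight $f=1/r$, are taken from that paper. His argument is qualitative. Its inner weight comes from a differential inequality, solved in two cases according to the size of the angular eigenvalue.

The present proof adds three things.

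1. On Kerr, the inner weight $r-m$ with one Hardy correction works for all $|a|<m$ and does not depend on an angular eigenvalue. It therefore defines a spacetime current, which joins a redshift multiplier [DR1] to an $r^p$ multiplier [DR2].
2. A small modification makes this current strictly coercive, with constants uniform in the joining radius. Finitely many radii then cover a neighbourhood of the closed superradiant range, at bounded and unbounded frequencies alike.
3. The multiplier is causal. Combined with a windowed Fourier transform [G], this makes the error from the final time cutoff of lower order.

Physical-space currents were applied to frequency-localized pieces of a wave on Kerr in [DHRT].

Constants $c,C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $a$, $m$, $I$ and the time function. Further dependence is shown by subscripts.

## 2. Standard identities

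For complex numbers write $z\cdot z'=\operatorname{Re}(z\overline{z'})$. Let $\operatorname{div}$ be the divergence with respect to $ds\,dr\,d\sigma$. For a complex function $U$ and a vector field $X$, put
$$\mathcal P=|q|^2\Box_g,\qquad \partial^\mu=|q|^2g^{\mu\nu}\partial_\nu,\qquad \mathcal L=\partial^\mu U\cdot\partial_\mu U,\qquad J^\mu[X]=\partial^\mu U\cdot XU-\tfrac12X^\mu\mathcal L .$$
Thus $J[X]$ is $|q|^2$ times the usual energy current. The dominant energy condition gives
$$J^s[X]\le0\quad\text{if $X$ is future causal.}\tag{1}$$

Let $D=D_\pm$. This is the radial coordinate field in outgoing (upper sign) or ingoing (lower sign) Eddington–Finkelstein coordinates. The form of the inverse metric in those coordinates gives
$$\partial^r=\Delta D\mp W,\qquad \mathcal L=\Delta|DU|^2\mp2\,WU\cdot DU+|AU|^2.\tag{2}$$
We have $\operatorname{div}J[T]=\mathcal PU\cdot TU$. For real functions $h$ and $\alpha=\alpha(r)$, we also have
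$$\operatorname{div}(h\,U\cdot\partial U)=h\,U\cdot\mathcal PU+h\mathcal L+(\partial_\mu h)\,U\cdot\partial^\mu U,\tag{3}$$
$$\operatorname{div}J[\alpha D]=\mathcal PU\cdot\alpha DU+\tfrac12(\alpha'\Delta-\alpha\Delta')|DU|^2-\tfrac12\alpha'|AU|^2\pm2r\alpha\,TU\cdot DU.\tag{4}$$
To check (4), compute in the same coordinates. The terms after the first are
$$\alpha'\big(\partial^rU\cdot DU-\tfrac12\mathcal L\big)-\tfrac12\alpha\big(\Delta'|DU|^2\mp4r\,TU\cdot DU\big),$$
and it remains to insert (2).

We also use the finite-time energy estimate. For $R\ge5m$ and $0\le s_1-s_0\le L$,
$$E_{\le R}[u](s_1)+\int_{\mathcal H(s_0,s_1)}|T_+u|^2\le C_L\Big(E_{\le R+L}[u](s_0)+\int_{\mathcal D(s_0,s_1)}r|\Box_gu|^2dv_g\Big),\tag{5}$$
with $C_L$ independent of $R$.

To obtain (5), take a stationary future timelike $X$ equal to $T$ for large $r$. Then $-J^s[X]+|u|^2\simeq\mathcal E[u]$, and
$$|\operatorname{div}J[X]|+\big|T|u|^2\big|\lesssim\mathcal E[u]+r^{-1}|\mathcal Pu|^2 .$$
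Integrate over the part of $\mathcal D(s_0,s_1)$ where $r+s\le R+s_1$, whose outer boundary is spacelike by (2), and apply Gronwall's inequality.

## 3. A coercive current

For $b>r_+$ put
$$k=r^2-b^2,\qquad W_b=\rho(b)T+aZ=W-kT .$$
Take $D=D_-$ for $r<b$ and $D=D_+$ for $r>b$. With a constant $\delta\in(0,1)$ to be fixed, define
$$f=\begin{cases}\dfrac{r-m}{b(b-m)},&r\le b,\\[2mm] 1/r,&r\ge b,\end{cases}\qquad h=(r+\delta b)f,\qquad \gamma=\tfrac3{10}\min(fk,0),$$
$$J_b=J[fkD]+h\,U\cdot\partial U+\gamma|U|^2D.\tag{6}$$
The vector field $fkD$ is future null on both sides of $r=b$. Since $fk$ and $\gamma$ vanish at $r=b$, the current is continuous there, and hence locally Lipschitz.

By (2)–(4),
$$J_b^r=\tfrac12fk\big(\Delta|DU|^2-|AU|^2\big)+h\Delta\,U\cdot DU+\gamma|U|^2\mp h\,U\cdot WU,\tag{7}$$
$$\operatorname{div}J_b=\mathcal PU\cdot(fkDU+hU)\mp h'\,U\cdot WU+K_b.\tag{8}$$
Using $f'k\le0$, we group the terms of $K_b$ as
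$$K_b=K^0+\beta\big(|AU|^2-|U|^2\big)+\delta bf\big(\Delta|DU|^2+|U|^2\big)+\Xi\cdot DU,$$
where
$$\begin{aligned}
K^0&=\big(\tfrac12k(f'\Delta-f\Delta')+2rf\Delta\big)|DU|^2+(rf)'\Delta\,U\cdot DU+\tfrac12|f'k|\,|U|^2+D(\gamma|U|^2),\\
\beta&=\tfrac12|f'k|+\delta bf,\\
\Xi&=\mp2rf\,W_bU\mp2\delta bf\,WU+\delta bf'\Delta\,U.
\end{aligned}$$

The point is that the indefinite terms of (2) and (4) have combined into $\mp2rf\,W_bU\cdot DU$. A frequency $(\omega,n)$ is superradiant exactly when $\omega/n=a/\rho(b)\neq0$ for some $b>r_+$. For that $b$, the field $W_b$ annihilates $e^{-i\omega t+in\phi}$.

Let $\|\cdot\|$ be the $L^2(d\sigma)$ norm on a sphere of constant $(s,r)$. Put $\bar r=\max(r,b)$ and $\nu=\Delta(\bar r)/\bar r^2$.

**Lemma 3.** *There are $\delta,c_1,C_1>0$, independent of $b$, with the following property. If $ZU=inU$ for an integer $n\ne0$, then*
$$\|AU\|^2-\|U\|^2\ge c_1\|ZU\|^2-\frac{C_1}{\Delta(b)}\|W_bU\|^2,\tag{9}$$
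$$\int_{S^2}K_b\,d\sigma\ge c_1\big(\nu r^2\|DU\|^2+\|ZU\|^2\big)-\frac{C_1}{\Delta(b)}\|W_bU\|^2.\tag{10}$$

*Proof.* All implicit constants in this proof are independent of $b$ and $\delta$.

**The angular term.** We have $|AU|^2\ge|\nabla_{S^2}U|^2+2a\,TU\cdot ZU$. Moreover
$$\|\nabla_{S^2}U\|^2\ge|n|(|n|+1)\|U\|^2\ge\|ZU\|^2+\|U\|^2 .$$
Substituting $\rho(b)T=W_b-aZ$ gives
$$\|AU\|^2-\|U\|^2\ge\Big(1-\frac{2a^2}{\rho(b)}\Big)\|ZU\|^2-\frac{2|a|}{\rho(b)}\|W_bU\|\,\|ZU\|.$$
This implies (9), because $2a^2<\rho(r_+)<\rho(b)$ and $a^2\Delta(b)\le\rho(b)^2$.

**The term $K^0$.** We claim that
$$K^0\gtrsim\nu r^2|DU|^2.\tag{11}$$

For $r<b$ put $x=r-m$. Then $x\simeq r$, $\Delta\le x^2$ and $\Delta'=2x$. Expanding,
$$\begin{aligned}b(b-m)K^0={}&|k|\Big\{\big(x^2-\tfrac12\Delta\big)|DU|^2-\tfrac35x\,U\cdot DU+\tfrac15|U|^2\Big\}\\&+\Big\{2rx\Delta|DU|^2+(r+x)\Delta\,U\cdot DU+\tfrac35rx|U|^2\Big\}.\end{aligned}$$
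Complete the square in $U$ in each brace. The first is at least $(\frac12-\frac9{20})x^2|DU|^2$. Since $(r+x)\Delta\le2rx\sqrt\Delta$, the second is at least $(2-\frac53)rx\Delta|DU|^2$. As $|k|+\Delta\ge\Delta(b)$, we obtain $K^0\ge\frac1{20}\nu x^2|DU|^2$.

For $r>b$ we have $rf=1$, $\gamma=0$ and $\Delta=\nu r^2$. Put $z=b/r\in(0,1)$. The coefficient of $\Delta|DU|^2$ in $K^0$ is
$$2-\frac{1-z^2}2-\frac{1+z}2\Big(\frac{r-b}{r-r_+}+\frac{r-b}{r-r_-}\Big).$$
The two fractions in parentheses are at most $1$ and $1-(1-r_-/r_+)z$ respectively. So the coefficient is at least
$$\tfrac12(1-z)^2+\tfrac12(1-r_-/r_+)z\gtrsim1 .$$
This proves (11).

**The remainder.** The function $\Delta/r^2=(1-r_+/r)(1-r_-/r)$ is increasing and less than $1$. Hence $\nu\le1$, $\Delta\le\nu r^2$ and $\Delta(b)\le\nu b^2$. Also
$$f\simeq r/\bar r^2,\qquad |f'|\simeq1/\bar r^2,\qquad |k|\le\bar r^2-r_+^2\lesssim\nu\bar r^2 .$$
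In particular $\beta\simeq(|k|+\delta br)/\bar r^2$, so $\delta\lesssim\beta\lesssim1$.

Using $\rho(b)W=\rho W_b-akZ$ and $|U|\le|ZU|$, these bounds give
$$|\Xi|\lesssim\frac rb|W_bU|+\delta\nu r|ZU|,\qquad\text{hence}\qquad\frac{|\Xi|^2}{\nu r^2}\lesssim\frac{|W_bU|^2}{\Delta(b)}+\delta^2|ZU|^2 .$$
Combining this with (9), (11) and Cauchy–Schwarz,
$$\int_{S^2}K_b\,d\sigma\ge c\,\nu r^2\|DU\|^2+(c\delta-C\delta^2)\|ZU\|^2-\frac C{\Delta(b)}\|W_bU\|^2 .$$
Fixing $\delta$ small proves (10). ∎

### Two types of frequency

Consider the bounded open intervals
$$O_b=\Big\{y\in\mathbb R:\ (\rho(b)y-a)^2<\frac{c_1}{4C_1}\Delta(b)\Big\},\qquad b>r_+ .$$
They cover the closed interval with endpoints $0$ and $\omega_+$:

- An interior point equals $a/\rho(b)$ for some $b$.
- The point $0$ lies in $O_b$ for large $b$.
- The point $\omega_+$ lies in $O_b$ for $b$ near $r_+$. Indeed, as $b\downarrow r_+$ the left side is $O((b-r_+)^2)$, while $\Delta$ has a simple zero.

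Fix a finite subcover $O_{b_1},\dots,O_{b_M}$. From now on constants may depend on these radii, which depend only on $a$ and $m$.

Call $(\omega,n)\in(\mathbb R\setminus\{0\})\times\mathbb Z$ of **type I** if $n\neq0$ and $\omega/n\in O_{b_j}$ for some $j$. Otherwise call it of **type II**. For type I we have $|\omega|\lesssim|n|$. For type II,
$$|an/\omega|\lesssim1,\qquad \ell(r):=\rho-an/\omega\simeq r^2\quad\text{on }[r_+,\infty).\tag{12}$$
This is clear if $n=0$. If $n\ne0$, then $y=\omega/n$ stays a fixed distance from the closed interval above. Thus $\ell(r_+)=\rho(r_+)(y-\omega_+)/y$ lies between two positive constants, and (12) follows.

## 4. The estimate for one wave packet

We use the density
$$\mathcal M[u]=|u|^2+\mathbf 1_{r\notin I}\big(|Tu|^2+|e_3u|^2+r^2|e_4u|^2\big)\lesssim\mathcal E[u].$$
The radial coordinate field along $\Sigma_s$ is a combination of $e_3$ and $T$. The fundamental theorem of calculus therefore gives
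$$\|u(s,r_+)\|^2\lesssim\int_{\Sigma_s\cap\{r<\min I\}}|u|\,\mathcal M[u]^{1/2}.\tag{13}$$

Fix $R_1>\max(5m,\max I,b_1,\dots,b_M)$. For $\kappa\in(0,1)$ put $R=R_1e^{1/\kappa}$. Let $\zeta(r)$ equal $1$ for $r\le R_1$, equal $1-\kappa\log(r/R_1)$ on $[R_1,R]$, and vanish for $r\ge R$. Then $-\kappa/r\le\zeta'\le0$.

Let $\vartheta(s)$ be a translate of a fixed smooth nonincreasing function, with $\vartheta=1$ for $s\le\tau$ and $\vartheta=0$ for $s\ge\tau+1$. Put
$$\Omega=\{s\le\tau+1,\ r_+\le r\le R\},\qquad S=\Omega\cap\{s\ge\tau\}.$$

**Proposition 4.** *Let $\omega\ne0$ be real. Let $U$ be smooth, vanish for $s$ sufficiently negative, and satisfy $ZU=inU$. Put $V=(T+i\omega)U$ and $G=\mathcal PU$. Then*
$$c\int_{\mathcal H}\vartheta|T_+U|^2+\int_{\{r\in I\}}\vartheta\,G\cdot TU\le C\,\mathrm{Err},\tag{14}$$
*where*
$$\mathrm{Err}=\int_\Omega\big(\kappa\mathcal M[U]+|V|^2+C_\kappa|G|^2\big)+\int_{\mathcal H\cap\Omega}|V|^2+\int_S\big(\kappa\mathcal E[U]+C_\kappa(|U|^2+|V|^2)\big).$$
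*No constant depends on $\omega$, $n$ or $\tau$, and $c,C$ do not depend on $\kappa$.*

*Proof.* For a locally Lipschitz current $J$, the divergence theorem applied to $\vartheta\zeta J$ gives
$$\int_{\mathcal H}\vartheta J^r+\int_\Omega\vartheta\zeta\operatorname{div}J=\int_\Omega\vartheta|\zeta'|J^r+\int_S|\vartheta'|\zeta J^s.\tag{15}$$
Call a term *admissible* if its absolute value is $\lesssim\mathrm{Err}$, after enlarging $C_\kappa$ if necessary. Two kinds of admissible term recur.

**(a)** The term $C_\kappa\int_S(|U|+|V|)\,\mathcal E[U]^{1/2}$ is admissible by Cauchy–Schwarz.

**(b)** Let $|\varphi(r)|\le C_\kappa$. The integrals of $\vartheta\varphi\,U\cdot WU$ and $\vartheta'\varphi\,U\cdot WU$, over $\Omega$ or over $\mathcal H$, are admissible. Indeed $U\cdot WU=\frac12\rho\,T|U|^2$. Integrating by parts in $s$ bounds them by $C_\kappa\int_S|U|^2$ or $C_\kappa\int_{\mathcal H\cap S}|U|^2$, and (13) reduces the latter to (a).

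**Type I.** Choose $b=b_j$ with $y=\omega/n\in O_b$, and take $J=J_b$. Since $W_bU=\rho(b)V-(\rho(b)y-a)ZU$, the definition of $O_b$ gives
$$\frac{C_1}{\Delta(b)}|W_bU|^2\le\frac{c_1}2|ZU|^2+C|V|^2.\tag{16}$$
By (b), we may discard the terms containing $U\cdot WU$ in (7) and (8). The remaining terms of (15) are estimated as follows.

- On $\mathcal H$, (7) gives $|fk|(\frac12|AU|^2-\frac3{10}|U|^2)$, with $fk\neq0$. By (9) and (16), its integral over $S^2$ is at least $c\|ZU\|^2-C\|V\|^2$.
- By (10) and (16), $\int_{S^2}K_b\,d\sigma\ge c(r^2\|DU\|^2+\|ZU\|^2)-C\|V\|^2$.
- The source term in (8) is $O\big(|G|(r|DU|+|ZU|)\big)$. It is absorbed by the preceding bound, at the cost of $C|G|^2$.
- For $r\ge R_1$, what remains of (7) is at most $Cr\mathcal M[U]$. Its product with $|\zeta'|$ is at most $C\kappa\mathcal M[U]$.
- On $S$, (1) gives $J_b^s\le C_\kappa|U|\,\mathcal E[U]^{1/2}$, which is covered by (a).

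Therefore
$$\int_{\mathcal H}\vartheta|ZU|^2+\int_\Omega\vartheta\zeta|ZU|^2\lesssim\mathrm{Err}.$$
For type I we have $|TU|+|T_+U|\lesssim|ZU|+|V|$. Since $\zeta=1$ on $I$, both terms on the left of (14) are admissible.

**Type II.** Take $J=J[T]$. Then $\operatorname{div}J=G\cdot TU$. Its integral over $\{r\in I\}$ is the term in (14), and elsewhere $|G\cdot TU|\le\kappa\mathcal M[U]+\kappa^{-1}|G|^2$.

Next, $J^r=\partial^rU\cdot TU$ and
$$WU=\ell\,TU+\frac{an}\omega V.\tag{17}$$
On $\mathcal H$ we have $\partial^r=W$, so (12) and (17) give $J^r\ge c|T_+U|^2-C|V|^2$. For $r\ge R_1$ they give
$$J^r=\Big(|q|^2e_4U-\ell\,TU-\frac{an}\omega V\Big)\cdot TU\le C\big(r^2|e_4U|^2+|V|^2\big).$$
Hence the $\zeta'$ term in (15) is at most $C\,\mathrm{Err}$.

It remains to bound the last term of (15) from above. By (12), the vector field $W/\ell$ is future causal. Put $Y=W/\ell-T$. Then $Y^s=an/(\omega\ell)$, and $YU=Y^sV$ by (17). So (1) gives
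$$J^s[T]\le-J^s[Y]=-Y^s\,\partial^sU\cdot V+\tfrac12Y^s\mathcal L .$$
The first term is covered by (a). For the second put $\eta=|\vartheta'|\zeta Y^s$. This function is supported in $S$, and by (12) it is bounded and Lipschitz uniformly in $(\omega,n)$. By (3),
$$\int_S\eta\mathcal L=-\int_S\big(\eta\,U\cdot G+(\partial_\mu\eta)\,U\cdot\partial^\mu U\big)-\int_{\mathcal H}\eta\,U\cdot WU .$$
These terms are admissible by Cauchy–Schwarz, (a) and (b). This proves (14). ∎

## 5. Proof of Theorem 2

For $\tau\le1$ the theorem follows from (5) applied to $T\psi$. Assume $\tau>1$. The parameters $L\ge1$ and $\kappa\in(0,1)$ will be chosen at the end.

**Extension and initial cutoff.** Extend $N$ beyond $\Sigma_\tau$ by reflection:
$$N(\tau+\lambda,\cdot)=\vartheta(\tau+\lambda)\,N(\tau-\lambda,\cdot)\quad(0\le\lambda\le1),\qquad N=0\quad(s\ge\tau+1).$$
Then $\int_{s\ge0}r(|N|^2+|TN|^2)\,dv_g\lesssim\mathrm{Data}$.

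Extend $\psi$ by solving $\Box_g\psi=N$ with its Cauchy data on $\Sigma_\tau$. The result is smooth on each side of $\Sigma_\tau$. It is $C^2$ across $\Sigma_\tau$, because $N$ is continuous.

Fix a smooth $\chi(s)$ with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$. Put
$$\Phi=\chi\,T\psi,\qquad F=\mathcal P\Phi=\chi|q|^2TN+[\mathcal P,\chi]T\psi,\qquad S'=\{\tau\le s\le\tau+L+1,\ r\le R\}.$$
Applying (5) to $T\psi$ on $[0,1]$ gives
$$\int_{\{r\le R\}}|F|^2+\int_{\mathcal D(0,1)\cap\{r\le R\}}\mathcal E[T\psi]+\int_{\mathcal H(0,1)}|T_+T\psi|^2\le C_\kappa\,\mathrm{Data}.\tag{18}$$
Applying it to $T\psi$ and to $\psi$ on $[\tau,\tau+L+1]$, and using $|T\psi|^2\lesssim\mathcal E[\psi]$, gives
$$\int_{S'}\mathcal E[\Phi]\le C_L\big(E[T\psi](\tau)+\mathrm{Data}\big),\qquad\int_{S'}|\Phi|^2\le C_L\big(E_{\le R+L+1}[\psi](\tau)+\mathrm{Data}\big).\tag{19}$$
Here $C_L$ does not depend on $\kappa$.

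We also have
$$\int_{\{s\le\tau\}}\mathcal M[\Phi]\lesssim\int_{\mathcal D(0,\tau)}\mathcal M[T\psi]\lesssim B^1[\psi].\tag{20}$$
The first inequality holds because $Ts$, $e_3s$ and $re_4s$ are bounded. For the second, note that $B[u]$ controls the integral of $\mathbf 1_{r\in I}|u|^2+\mathbf 1_{r\notin I}|Tu|^2$ with respect to $ds\,dr\,d\sigma$. Apply this to $u=\psi,\ T\psi,\ e_3\psi,\ re_4\psi$, and commute $T$ with $e_3$ and $re_4$.

**Decomposition into packets.** Choose a real $w\in C_c^\infty(0,L)$ with $\int w^2=1$ and $\int(w')^2\lesssim L^{-2}$. For a function $u$ with azimuthal components $u_n$, put
$$u_{\omega n}(s,\cdot)=\frac1{\sqrt{2\pi}}\int w(\lambda)\,e^{i\omega\lambda}\,u_n(s+\lambda,\cdot)\,d\lambda .$$
This operation commutes with all stationary axisymmetric differential operators. For each $(s,r)$, Plancherel's theorem gives
$$\sum_n\int_{\mathbb R}\int_{S^2}(u_{\omega n}\cdot\tilde u_{\omega n})(s,r)\,d\sigma\,d\omega=\int w(\lambda)^2\int_{S^2}(u\cdot\tilde u)(s+\lambda,r)\,d\sigma\,d\lambda.\tag{21}$$

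The function $U=\Phi_{\omega n}$ is smooth, vanishes for $s\le-L$, and satisfies $ZU=inU$ and $\mathcal PU=F_{\omega n}$. Integration by parts shows that $V=(T+i\omega)U$ is the same transform of $\Phi$, with $-w'$ in place of $w$. So (21) holds for $V$ with the weight $(w')^2$, whose integral is $O(L^{-2})$.

Apply Proposition 4 to each $\Phi_{\omega n}$, integrate in $\omega$, and sum over $n$. Since $w$ is supported in $(0,L)$, the integrals over $S$ involve only the values of $\Phi$ on $S'$. By (13), the horizon term of $\mathrm{Err}$ contributes at most
$$CL^{-2}\int_{\mathcal H(0,\tau+L+1)}|\Phi|^2\lesssim L^{-2}\int_{\{s\le\tau\}}\mathcal M[\Phi]+\int_{S'}\big(\kappa\mathcal E[\Phi]+\kappa^{-1}|\Phi|^2\big).$$
The other terms are evaluated directly by (21). Writing $\tilde\vartheta=\vartheta*w^2$ and using $\mathcal M\lesssim\mathcal E$ on $S'$, we obtain
$$\begin{aligned}\int_{\mathcal H}\tilde\vartheta\,|T_+\Phi|^2\lesssim{}&\Big|\int_{\{r\in I\}}\tilde\vartheta\,F\,T\Phi\Big|+(\kappa+L^{-2})\int_{\{s\le\tau\}}\mathcal M[\Phi]\\&+C_\kappa\int_{\{r\le R\}}|F|^2+\int_{S'}\big(\kappa\mathcal E[\Phi]+C_\kappa|\Phi|^2\big).\end{aligned}\tag{22}$$
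Here $0\le\tilde\vartheta\le1$, with $\tilde\vartheta=1$ for $s\le\tau$ and $\tilde\vartheta=0$ for $s\ge\tau+L+1$.

**Conclusion.** For $1\le s\le\tau$ we have $\tilde\vartheta\,F\,T\Phi=|q|^2\,TN\,T^2\psi$. So the first integral on the right of (22) differs from the last integral in $\mathrm{Data}$ only by contributions from $\mathcal D(0,1)$ and $S'$. Cauchy–Schwarz and (18) give
$$\Big|\int_{\{r\in I\}}\tilde\vartheta\,F\,T\Phi\Big|\le C_\kappa\,\mathrm{Data}+\kappa\int_{S'}\mathcal E[\Phi].$$
Insert this and (18)–(20) into (22), and add the flux through $\mathcal H(0,1)$ from (18). The result is
$$\int_{\mathcal H(0,\tau)}|T_+T\psi|^2\le C(\kappa+L^{-2})B^1[\psi]+C_L\,\kappa\,E[T\psi](\tau)+C_{L,\kappa}\big(E_{\le R+L+1}[\psi](\tau)+\mathrm{Data}\big).$$
First choose $L$ so that $CL^{-2}\le\epsilon/2$. Then choose $\kappa$ so that $(C+C_L)\kappa\le\epsilon/2$. Taking $r_\epsilon=R_1e^{1/\kappa}+L+1$ proves Theorem 2, and with it Theorem 1. ∎
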